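# The vector spectral distance controls the Gromov–Hausdorff distance with the optimal logarithmic exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that two closed Riemannian manifolds at vector spectral distance zero are isometric. We prove a uniform quantitative version. Under only a lower Ricci bound and upper bounds on dimension and diameter, vector spectral distance at most $\delta$ implies Gromov–Hausdorff distance at most $C(\log\frac1\delta)^{-1/2}\log\log\frac1\delta$. Collapsing is allowed, and the exponent $1/2$ is optimal. The same results hold for the spectral distance of Bérard, Besson and Gallot. We also show that the vector spectral distance controls the limit measure and the eigenvalues of the connection Laplacian.

## 1. Introduction

Fix $n\ge2$, $K\ge0$, $D>0$ and $t>0$. Let $\mathcal M$ be the class of closed connected Riemannian manifolds with
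$$2\le\dim M\le n,\qquad \mathrm{Ric}\ge-K,\qquad \operatorname{diam}M\le D.$$
For suitable $K$ it contains the class $\mathcal M_{n,k,D}$ of [BBG, W]. Let $m$ be the volume measure of $M$, normalized to have mass one.

We treat two cases together. In the *vector case*, $L=\nabla^*\nabla$ is the connection Laplacian on $TM$. In the *scalar case*, $L=-\Delta$ acts on sections of the trivial line bundle. Choose a real $L^2(m)$-orthonormal eigenbasis $LX_j=\lambda_jX_j$, with $\lambda_1\le\lambda_2\le\cdots$, and put
$$V(x)=\Big(e^{-t(\lambda_j+\lambda_k)/2}\langle X_j(x),X_k(x)\rangle\Big)_{j,k\ge1}\in\ell^2 .$$
Let $\delta_t(M,M')$ be the infimum, over both eigenbases, of the Hausdorff distance between $V(M)$ and $V'(M')$.

In the vector case, $V$ is the vector diffusion map of Singer and Wu [SW], normalized as in [W]. Wu's vector spectral distance $d_t$ is a sup–inf of the same Hausdorff distances, so $\delta_t\le d_t$.

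In the scalar case, $V=(1,I_t)\otimes(1,I_t)$, where $I_t$ is the embedding of [BBG]. Since $I_t$ is uniformly bounded, $\delta_t\le C\,d^t_{\rm Spec}$, where $d^t_{\rm Spec}$ is their spectral distance.

### Previous results

* Bérard, Besson and Gallot [BBG] proved that $d^t_{\rm Spec}$ separates isometry classes and that $\mathcal M_{n,k,D}$ is precompact for it. Wu [W, Theorems 4.6 and 5.1] proved both statements for $d_t$.
* Honda [H1] extended the scalar theory to RCD spaces. He characterized $d^t_{\rm Spec}$-convergence as measured Gromov–Hausdorff convergence together with convergence of the distinct eigenvalues. Honda and Lu [HL] prove related stability theorems for the scalar heat kernel. These convergence results rest on compactness arguments.
* For the connection Laplacian, Lin and Wu [LW] and Lin [L] proved further embedding theorems. Honda [H2] proved spectral convergence for noncollapsed sequences with two-sided Ricci bounds.
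* Explicit stability estimates are known for Gel'fand-type inverse problems under bounded geometry [BKL, FILLN]. There the data include the eigenvalues or the heat kernel, whereas here only the image set $V(M)$ is given.

To my knowledge, no explicit modulus was known for either spectral distance. In the vector case it was not known whether $d_t$-close members of $\mathcal M_{n,k,D}$ must be Gromov–Hausdorff close.

### New results

All three theorems hold in both cases.

**Theorem A.** There is $C=C(n,K,D,t)$ such that, if $M,M'\in\mathcal M$ and $\delta_t(M,M')\le\delta$ with $0<\delta\le e^{-e}$, then
$$d_{GH}(M,M')\le C\,\frac{\log\log(1/\delta)}{\sqrt{\log(1/\delta)}} .$$

Letting $\delta\to0$ recovers Wu's Theorem 4.6, which we do not use.

**Theorem B.** For all small $\delta>0$ there are $M,M'\in\mathcal M_{n,k,D}$ with $d_t(M,M')\le\delta$, $d^t_{\rm Spec}(M,M')\le\delta$ and
$$d_{GH}(M,M')\ge c\big/\sqrt{\log(1/\delta)},$$
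where $c>0$ is independent of $\delta$.

**Theorem C.** Let $M_i,M_i'\in\mathcal M$ with $\delta_t(M_i,M_i')\to0$. If $(M_i,m_i)$ converges to $(X,\mu)$ in the measured Gromov–Hausdorff sense, then so does $(M_i',m_i')$. If $X$ is not a point, then also $\lambda_j(M_i)-\lambda_j(M_i')\to0$ for every $j$.

I do not know whether the factor $\log\log(1/\delta)$ can be removed, and no rate is claimed in Theorem C.

The vector case has a difficulty that the scalar case lacks. There is no constant eigensection, and all low eigenfields can vanish at distant points. This happens at the two ends of $(S^1\times S^2(\epsilon))/\mathbb Z_2$ as it collapses to an interval. So matching points with nearby images need not give a Gromov–Hausdorff approximation.

Sections 3–5 repair this matching and obtain a quasi-isometry. Section 6 shows that the unitary map $X_j\mapsto X_j'$ almost commutes with multiplication by Lipschitz functions. Section 7 tests this on waves travelling between two points, which turns the quasi-isometry into an almost isometry.

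## 2. Standard estimates

Constants $C,c>0$ depend only on $n,K,D,t$ unless indicated otherwise. We write $|S|=m(S)$, $\|\cdot\|=\|\cdot\|_{L^2(m)}$, $d_p=d(p,\cdot)$, $P_s=e^{s\Delta}$ and $w_s(x,y)=1+d(x,y)/s$. Integrals and kernels are taken with respect to $m$.

**Volume.** Bishop–Gromov gives $|B(x,\lambda s)|\le C\lambda^n|B(x,s)|$ for $\lambda\ge1$, and $|B(x,s)|\ge cs^n$ for $s\le1$. Hence, for every $s$-separated set $\{z_i\}$,
$$\sum_iw_s(x,z_i)^{-n-1}\le C,\qquad \int\Big(\frac1{|B(x,s)|}+\frac1{|B(y,s)|}\Big)\frac{dm(y)}{w_s(x,y)^{n+1}}\le C.\tag{1}$$

**Geodesics.** Laplacian comparison gives $\Delta d_p^2\le C$ weakly. Let $\gamma_{py}:[0,1]\to M$ be the minimizing geodesic from $p$ to $y$, which is unique for almost every $y$. For $\tau\in[\frac12,1]$, Jacobian comparison shows that $y\mapsto\gamma_{py}(\tau)$ pushes $m$ to a measure at most $(1+C(1-\tau))m$. This gives the segment inequality of [CC]: for $F\ge0$,
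$$\int_{B(p,\rho)}\Big(\int_{\gamma_{py}([1/2,1])}F\Big)dm(y)\le C\rho\int_{B(p,\rho)}F.\tag{2}$$

**Heat flow.** We have $\operatorname{Lip}P_sf\le e^{Ks}\operatorname{Lip}f$, and $\operatorname{Lip}P_sf\le Cs^{-1/2}\|f\|_\infty$ for $s\le1$ [BGL]. The scalar heat kernel is at least $c$ when $d(x,y)\le\sqrt s\le1$ [LY]. The upper bound of [LY] and the domination theorem of [HSU] give
$$\sum_je^{-s\lambda_j}|X_j(x)|^2\le\frac C{|B(x,\sqrt s)|},\qquad\text{so}\quad \|X_j\|_\infty^2\le C(1+\lambda_j)^{n/2}.\tag{3}$$

**Bochner's formula.** For $H^1$ vector fields,
$$\|\nabla Z\|^2\le\|\operatorname{div}Z\|^2+\|dZ^\flat\|^2+K\|Z\|^2.$$
Applying this to gradients of eigenfunctions and using Cheng's eigenvalue bound [Ch], we get in both cases
$$\lambda_j\le C\big(1+j^2/(\operatorname{diam}M)^2\big).\tag{4}$$

**Lemma 1.** If $\Phi$ is an even Schwartz function and $s\le1$, then for every $N$,
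$$|\Phi(s\sqrt L)(x,y)|\le C_{\Phi,N}\,|B(y,s)|^{-1}w_s(x,y)^{-N}.$$

*Proof.* This is the argument of [CGT]. Put $R=d(x,y)/s$. If $R\ge2$, finite propagation speed lets us multiply $\hat\Phi$ by a smooth even cutoff, equal to $0$ on $[-R/4,R/4]$ and to $1$ outside $[-R/2,R/2]$, without changing the kernel at $(x,y)$. So we may assume $|\Phi(\xi)|\le C(1+R)^{-N-n}(1+\xi^2)^{-n}$.

Integrating (3) at time $\sigma s^2$ against $\sigma^{n-1}e^{-\sigma}d\sigma$ gives
$$\sum_j(1+s^2\lambda_j)^{-n}|X_j(x)|^2\le C/|B(x,s)|.$$
Cauchy–Schwarz and volume doubling finish the proof. ∎

Let $\mathcal H_s=\operatorname{span}\{X_j:\lambda_j\le s^{-2}\}$. Fix an even smooth $\Phi:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The operator $Q_s=\Phi(s\sqrt L)$ is the identity on $\mathcal H_s$, has range in $\mathcal H_{s/2}$, and is uniformly bounded on $L^\infty$.

For $u\in\mathcal H_s$, Lemma 1 gives
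$$\|Q_s(fu)-fu\|_\infty\le Cs\operatorname{Lip}(f)\|u\|_\infty.\tag{5}$$
It also gives $\|Lu\|_\infty\le Cs^{-2}\|u\|_\infty$. By Caccioppoli's inequality, on every ball $B$ of radius at least $s$,
$$\int_B|\nabla u|^2\le Cs^{-2}\|u\|_\infty^2|B|.\tag{6}$$
Finally, the scalar case of Lemma 1 gives $\|\Delta P_sf\|_\infty\le Cs^{-1/2}\operatorname{Lip}f$ for $s\le1$.

## 3. Transplanting sections

In proving Theorem A we may assume that $\delta$ is small. Replacing $\delta$ by $2\delta$, fix eigenbases for which the Hausdorff distance is at most $\delta$. Primes denote objects on $M'$. Every statement below also holds with $M$ and $M'$ interchanged.

Write $x\sim x'$ if $\|V(x)-V'(x')\|_{\ell^2}\le\delta$. This relation is compact, so there is a Borel map $\Psi:M\to M'$ with $x\sim\Psi x$. Put
$$\Lambda=\frac{\log(1/\delta)}{2t},\qquad r=8\Lambda^{-1/2},\qquad\varepsilon=\delta^{1/4}.$$
Then $\varepsilon\le C_Nr^N$ for every $N$. Define linear maps
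$$TX_j=X_j',\qquad JX_j=\kappa_jX_j',\qquad\kappa_j=e^{t(\lambda_j-\lambda_j')/2}.$$
The map $T$ is unitary. The next lemma shows that $J$ almost preserves pointwise norms.

**Lemma 2.**

(a) If $\min(\lambda_j,\lambda_j')\le\Lambda$, then $|\lambda_j-\lambda_j'|\le C\log\Lambda$. Hence $J\mathcal H_s\subset\mathcal H'_{s/2}$ for $r/4\le s\le\sqrt r$.

(b) If $u\in\mathcal H_{r/8}$ and $x\sim x'$, then $\big||u(x)|-|Ju(x')|\big|\le\varepsilon\|u\|$. In particular, $\|u\|_\infty$ and $\|Ju\|_\infty$ agree within a factor $2$.

(c) If $u\in\mathcal H_r$ and $f'$ is Lipschitz on $M'$, there is $v\in\mathcal H_{r/8}$ with
$$\|v-(f'\circ\Psi)u\|_\infty\le Cr\operatorname{Lip}(f')\|u\|_\infty.$$

*Proof.* (a) Suppose $\lambda_j\le\lambda_j'$. Compare the $(j,j)$ coordinates at a point where $|X_j|\ge1$. By (3),
$$e^{-t\lambda_j}\le\delta+C(1+\lambda_j')^{n/2}e^{-t\lambda_j'}.$$
Since $\delta\le\frac12e^{-t\lambda_j}$, the difference $z=\lambda_j'-\lambda_j$ satisfies $e^{tz}\le C(1+\Lambda)^{n/2}(1+z)^{n/2}$. This proves (a).

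(b) For $u=\sum u_jX_j$,
$$|u(x)|^2-|Ju(x')|^2=\sum_{j,k}u_ju_ke^{t(\lambda_j+\lambda_k)/2}\big(V_{jk}(x)-V'_{jk}(x')\big).$$
Its absolute value is at most $\delta e^{t\Lambda}\|u\|^2=\varepsilon^2\|u\|^2$.

(c) Take $v=J^{-1}Q'_{r/2}(f'Ju)$. Subtracting a constant from $f'$, we may assume $\|f'\|_\infty\le D\operatorname{Lip}f'$. For each $x$, apply (b) to the section $v-f'(\Psi x)u$, and use (5) on $M'$. ∎

## 4. Sections that do not vanish along geodesics

The next proof uses the heat regularization of distance functions from [CN].

**Lemma 3.** For each $\eta\in(0,1)$ there is $a=a(\eta,n,K,D)\ge2$ with the following property. Let $0<as\le\rho\le2\operatorname{diam}M$ and $B=B(p,\rho)$. Then there is $u\in\mathcal H_s$ with $\|u\|_\infty\le C$, where $C$ is independent of $\eta$, such that
$$|u|\ge\tfrac14\quad\text{on }\gamma_y:=\gamma_{py}([\tfrac12,1])$$
for all $y\in B$ outside a set of measure at most $\eta|B|$.

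*Proof.* In the scalar case take $u=1$. In the vector case, rescale lengths so that $\rho=1$. The estimates of Section 2 that we use persist, because originally $\rho\le2D$. Now $s\le1/a$. Let $\theta>0$ be small.

Call $y\in B$ *admissible* if $d(p,y)\ge2\theta$ and $y=\gamma_{pq}(1-\theta)$ for some $q\in B$. By Jacobian comparison, the second condition fails on a set of measure at most $C\theta|B|$.

For the first condition, take a minimizing geodesic of length $1/4$ from $p$. The balls of radius $4^{-i}/2$ centred on it at distances $4^{-i}\ge\theta$ from $p$, for $i\ge1$, are disjoint. Each has measure at least $c|B(p,2\theta)|$. So $|B(p,2\theta)|\le C|B|/\log(1/\theta)$. Fix $\theta$ so that the inadmissible points have measure at most $\eta|B|/2$.

Let $f=d_p$ where $d_p\ge\theta$, and $f=(d_p^2+\theta^2)/(2\theta)$ elsewhere. Then $f\ge d_p$, $\operatorname{Lip}f\le1$ and $\Delta f\le C_\theta$. The function $b=P_sf$ therefore satisfies
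$$|\nabla b|\le1+Cs,\qquad\Delta b\le C_\theta,\qquad|\Delta b|\le Cs^{-1/2},\qquad b\le f+C_\theta s.$$

If $y$ is admissible, then $d_p\ge\theta$ and $d_q\ge\theta^2$ on $\gamma_y$. There, by Jensen's inequality,
$$b\ge d(p,q)-P_sd_q\ge d(p,q)-(d_q^2+Cs)^{1/2}\ge d_p-C_\theta s.$$
Comparing the values of $b$ at the two ends of $\gamma_y$ gives $\int_{\gamma_y}(1+Cs-|\nabla b|)\le C_\theta s$. The integrand is nonnegative, so
$$\operatorname{length}\big(\gamma_y\cap\{|\nabla b|<\tfrac34\}\big)\le C_\theta s.\tag{7}$$

Let $\zeta$ be a $1$-Lipschitz cutoff, equal to $1$ on $B$ and to $0$ outside $B(p,2)$. Then
$$\int\zeta^2|\Delta b|=2\int\zeta^2(\Delta b)_++\int\langle\nabla\zeta^2,\nabla b\rangle\le C_\theta|B|.$$
Hence $Z=\zeta\nabla b$ satisfies $\|\nabla Z\|^2\le C_\theta s^{-1/2}|B|$, by Bochner's formula. Put $u=Q_{2s}Z$. Then $\|u\|_\infty\le C$, and the spectral theorem gives
$$\|\nabla u\|^2\le C_\theta s^{-1/2}|B|,\qquad\|u-Z\|^2\le4s^2\|\nabla Z\|^2\le C_\theta s|B|.$$

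Let $Y=\{|u|<1/2\}$. By (2) and (7), the integral of $\operatorname{length}(\gamma_y\cap Y)$ over admissible $y$ is at most $C_\theta s|B|$. By (2) and Cauchy–Schwarz, the integral of $\int_{\gamma_y\cap Y}|\nabla u|$ over admissible $y$ is at most $C_\theta s^{1/4}|B|$.

Suppose $y$ is admissible and $|u|<1/4$ somewhere on $\gamma_y$. Then either $\gamma_y$, whose length is at least $\theta$, lies in $Y$, or $\int_{\gamma_y\cap Y}|\nabla u|\ge1/4$. Such $y$ have measure at most $C_\theta s^{1/4}|B|$. This is less than $\eta|B|/2$ when $a$ is large. ∎

## 5. A quasi-isometry

We will fix a small $\eta=\eta(n,K,D)$ in the proof of Lemma 4. Put
$$a=a(\eta),\qquad h=ar,\qquad N=2n+3,\qquad w=w_h.$$

Suppose first that $\operatorname{diam}M<ah$. By Lemma 2(a) and (3), $\dim\mathcal H'_r\le\dim\mathcal H_{r/2}\le Ca^{2n}$. Then (4) gives $\operatorname{diam}M'\le C_\eta r$, and Theorem A follows. So from now on both diameters are at least $ah$.

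**Lemma 4.** There is a map $\Theta:M\to M'$ such that
$$d'(\Theta x,\Theta y)\le C\big(d(x,y)+h\big)\tag{8}$$
and, for $s\in\{h/4,h\}$, the kernel of $J^{-1}Q_s'$ satisfies
$$|J^{-1}Q'_s(x,y')|\le C\,|B'(y',h)|^{-1}\,w'(\Theta x,y')^{-N}.\tag{9}$$

*Proof.* In this proof $C$ is independent of $\eta$, while $C_\eta$ may depend on it.

*Step 1: one Lipschitz function.* Let $f'$ be $1$-Lipschitz on $M'$, and let $g=f'\circ\Psi$. Fix $p\in M$, and take $u$ from Lemma 3 with $s=r$ and $\rho=2h$.

Let $\beta=c/r$, with $c$ small. Apply Lemma 2(c) to $f'$ and to $\cos(\beta f')$, obtaining $v_0$ and $v_1$. Put $g_i=\langle v_i,u\rangle/|u|^2$. On $\{|u|\ge1/4\}$ these functions are smooth, and
$$|g_0-g|\le Cr,\qquad|g_1-\cos(\beta g_0)|\le C\beta r\le\tfrac12,\qquad|\nabla g_1|\le C(|\nabla u|+|\nabla v_1|).$$

Along a curve in this set, $g_1$ changes by at least $1$ whenever $g_0$ passes from one multiple of $\pi/\beta$ to the next. Hence, if $|u|\ge1/4$ on $\gamma_y$,
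$$|g(y)-g(\gamma_{py}(\tfrac12))|\le Cr\Big(1+\int_{\gamma_y}(|\nabla u|+|\nabla v_1|)\Big).$$
By (2) and (6), the right side has mean at most $Ch$ over $y\in B(p,2h)$. So the left side is at most $Ch/\eta$ outside a fraction $2\eta$ of this ball.

Now interchange $p$ and $y$, which have the same midpoint, and use doubling. For every $z\in M$ we obtain
$$|g(x)-g(y)|\le Ch/\eta\quad\text{outside a fraction }C\eta\text{ of }B(z,h)\times B(z,h).\tag{10}$$

*Step 2: definition of $\Theta$.* For $R>0$, take a maximal $R/8$-separated set $\{z_i'\}$ in $M'$. Consider
$$f'=\sum_i\pm\big(R/4-d'(\cdot,z_i')\big)_+$$
with independent random signs. By bounded overlap, $\operatorname{Lip}f'\le C$.

If $d'(x',y')\ge R$, some summand has absolute value at least $R/8$ at $x'$ and vanishes at $y'$. Therefore $|f'(x')-f'(y')|\ge R/8$ with probability at least $1/2$.

Take $R$ to be a large multiple of $h/\eta$, and average (10) over the signs. This shows that $d'(\Psi x,\Psi y)<R$ outside a fraction $C\eta$ of $B(z,h)\times B(z,h)$. By Fubini, there are a point $\Theta z\in M'$ and a set $\Omega_z\subset B(z,h)$ with
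$$|B(z,h)\setminus\Omega_z|\le C\eta|B(z,h)|,\qquad d'(\Psi x,\Theta z)\le Ch/\eta\quad(x\in\Omega_z).$$

For small $\eta$, doubling shows that $\Omega_x\cap\Omega_y\ne\emptyset$ whenever $d(x,y)\le h$. Chaining along a geodesic gives $d'(\Theta x,\Theta y)\le C_1h\,w(x,y)$, with $C_1=C/\eta$. This is (8).

*Step 3: the kernel bound.* Fix $y'$ and a unit vector $e$ in the fibre at $y'$. Put
$$v=Q_s'(\cdot,y')e,\qquad u=J^{-1}v\in\mathcal H_{h/16},\qquad\omega(x)=\Big(1+\frac{d'(\Theta x,y')}{C_1h}\Big)^N.$$
Then $\omega(x)\le(2w(x,z))^N\omega(z)$, with no dependence on $\eta$.

Write $u=Q_{h/16}u$, and cover $M$ by the $h$-balls centred on a maximal $h$-separated set. Lemma 1 and (1) give
$$\sup\omega|u|\le C\sup_z\frac{\omega(z)}{|B(z,h)|}\int_{B(z,h)}|u|\le C\sup_z\Big(\omega(z)\sup_{\Omega_z}|u|\Big)+C\eta\sup\omega|u|.$$
We now fix $\eta$ so small that Step 2 applies and the last term can be absorbed.

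For $x\in\Omega_z$, Lemmas 1 and 2(b), together with $\varepsilon\le Ch^N$, give
$$|u(x)|\le|v(\Psi x)|+2\varepsilon\|v\|_\infty\le C_\eta|B'(y',h)|^{-1}\omega(z)^{-1}.$$
This proves (9). ∎

Let $\Theta':M'\to M$ be the corresponding map in the other direction. It controls the kernel of $JQ_s$ in the same way.

**Lemma 5.** We have $d(\Theta'\Theta x,x)\le Ch$ and $d'(\Theta\Theta'x',x')\le Ch$ for all $x$ and $x'$.

*Proof.* By Lemma 3, every ball of radius $ah$ contains a point $x$ such that $|u(x)|\ge1/4$ for some $u\in\mathcal H_h$ with $\|u\|_\infty\le C$. By (8) it suffices to treat such points.

Let $f=d(\cdot,\Theta'\Theta x)$. The estimates (8) and (9) for $\Theta'$ give
$$|JQ_h(fu)(y')|\le C\big(f(\Theta'y')+h\big)\le Ch\,w'(\Theta x,y').$$
Since $Q_h=(J^{-1}Q'_{h/4})(JQ_h)$, estimate (9) now yields $|Q_h(fu)(x)|\le Ch$. By (5), $f(x)\le Ch$. The other inequality is symmetric. ∎

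## 6. The unitary map $T$ is almost local

Let $f'$ be $1$-Lipschitz on $M'$, and define
$$f(x)=\inf_{z\in M}\big(f'(\Theta z)+C_1d(x,z)\big).$$
By (8) and Lemma 5,
$$\operatorname{Lip}f\le C,\qquad|f-f'\circ\Theta|\le Ch,\qquad|f\circ\Theta'-f'|\le Ch.\tag{11}$$
For indices with $\lambda_j,\lambda_k\le(2h)^{-2}$, form the symmetric matrices
$$F_{jk}=\int_Mf\langle X_j,X_k\rangle,\qquad F'_{jk}=\int_{M'}f'\langle X'_j,X'_k\rangle.$$
We regard both as operators on $\mathcal H_{2h}$.

**Lemma 6.** In operator norm, $\|F'-F\|\le Ch$.

*Proof.* Put $S=JQ_h$ and $S'=J^{-1}Q_h'$. By (9) and (11), the kernel of $f'S-Sf$ at $(x',y)$ is at most $Ch|B(y,h)|^{-1}w(\Theta'x',y)^{1-N}$. By (8) and Lemma 5,
$$w'(x',y')\le C\,w(\Theta'x',y)\,w'(\Theta y,y').$$
Composing kernels and using (1), we see that the kernel of $(f'S-Sf)S'$ is at most
$$Ch\,|B'(y',h)|^{-1}w'(x',y')^{-n-1}.$$

By Schur's test this operator has norm at most $Ch$ on $L^2(m')$. Symmetrically, $(fS'-S'f')S$ has norm at most $Ch$ on $L^2(m)$. Restrict both to the chosen indices and put $\kappa=\operatorname{diag}(\kappa_j)$. We get
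$$\|F'-\kappa F\kappa^{-1}\|\le Ch,\qquad\|\kappa^{-1}F'\kappa-F\|\le Ch.$$

Let $Y$ be the sum of these two matrices and their transposes. Then $\|Y\|\le Ch$ and
$$Y_{jk}=\big(2+2\cosh(\log\kappa_j-\log\kappa_k)\big)(F'-F)_{jk}.$$
The Schwartz function $(2+2\cosh z)^{-1}$ equals $\int e^{i\sigma z}\nu(\sigma)\,d\sigma$ for some $\nu\in L^1(\mathbb R)$. Hence
$$F'-F=\int\kappa^{i\sigma}Y\kappa^{-i\sigma}\nu(\sigma)\,d\sigma.$$
Each $\kappa^{i\sigma}$ is unitary, so the lemma follows. ∎

Now complexify the bundles, with Hermitian products linear in the first slot. Put
$$\alpha=\frac1{4h},\qquad\ell=\log\frac1h,\qquad\mathbf j(u)=\operatorname{Im}\langle\nabla u,u\rangle,\qquad\mathcal N(u)=\|(1+h^2L)^{-1/2}(L-\alpha^2)u\|.$$

**Lemma 7.** If $\|f'\|_\infty\le D$, then every smooth complex section $u$ satisfies
$$\int\langle\nabla f,\mathbf j(u)\rangle\le(\alpha+C\ell)\|u\|^2+Ch\|u\|\,\mathcal N(u).\tag{12}$$

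*Proof.* First let $u\in\mathcal H_{2h}$. Integration by parts shows that the left side equals $\operatorname{Im}(Lu,Fu)$. Since $F-F'$ is self-adjoint, Lemma 6 gives
$$|\operatorname{Im}(Lu,(F-F')u)|=|\operatorname{Im}((L-\alpha^2)u,(F-F')u)|\le Ch\|u\|\mathcal N(u).$$

By Lemma 2(a), $\|L'Tu-TLu\|\le C\ell\|u\|$. Integrating by parts on $M'$, where $|\nabla f'|\le1$, we obtain
$$\operatorname{Im}(Lu,F'u)\le\|u\|\|\nabla Tu\|+C\ell\|u\|^2\le\|u\|\|\nabla u\|+C\ell\|u\|^2.$$
Finally, $\|\nabla u\|\le\alpha\|u\|+\|(\sqrt L-\alpha)u\|\le\alpha\|u\|+Ch\mathcal N(u)$. This proves (12) on $\mathcal H_{2h}$.

In general write $u=u_0+u_1$, where $u_0$ is the orthogonal projection onto $\mathcal H_{2h}$. The section $u_1$ involves only eigenvalues greater than $4\alpha^2$, so
$$2\alpha\|u_1\|\le\|\nabla u_1\|\le Ch\mathcal N(u).$$
Also $\|\nabla u_0\|\le2\alpha\|u\|$. Hence $\|\mathbf j(u)-\mathbf j(u_0)\|_{L^1}\le Ch\|u\|\mathcal N(u)$. Since $\operatorname{Lip}f\le C$, (12) follows. ∎

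## 7. Proof of Theorem A

**Proposition 8.** If $\operatorname{Lip}f\le C$ and (12) holds, then
$$f(y)-f(x)\le d(x,y)+Ch\ell\qquad\text{for all }x,y\in M.$$

This implies Theorem A. Taking $f'=d'(\Theta x,\cdot)$ and using (11) gives
$$d'(\Theta x,\Theta y)\le d(x,y)+Ch\ell.$$
The same holds for $\Theta'$. By Lemma 5, $\Theta$ has distortion at most $Ch\ell$ and $Ch$-dense image. Thus $d_{GH}(M,M')\le Ch\ell$, which is the asserted bound.

To prove the proposition we build a wave running from $x$ to $y$ out of two Green functions. It is a stationary analogue of the entropic interpolations in [GT].

### Step 1: Green functions

Let $G_x$ be the kernel of $(\alpha^2-\Delta)^{-1}$ with pole $x$, and let $A_x=\log G_x$. We claim that
$$\begin{gathered}A_x\ge-\alpha d_x-C\ell\quad\text{on }M\setminus\{x\},\\ A_x\le-\alpha d_x+C\ell\quad\text{and}\quad|\nabla A_x|\le C\alpha\quad\text{on }M\setminus B(x,h).\end{gathered}\tag{13}$$

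The gradient bound holds even outside $B(x,h/8)$. It is the Cheng–Yau estimate [CY] for the function $G_x(z)\cos(\alpha\sigma)$, which is positive and harmonic on $(M\setminus\{x\})\times(-h,h)$.

For the lower bound, integrating the heat kernel over times in $[h^2,2h^2]$ gives $G_x\ge ch^2$ on the closed ball of radius $h$. Choose $k\le C$ with $\Delta d_x\le k/d_x$. Then $v=e^{-\alpha d_x}(h/d_x)^k$ satisfies $\Delta v\ge\alpha^2v$ weakly away from $x$. The maximum principle gives $G_x\ge ch^2v$ outside the ball.

For the upper bound, $\int G_x=\alpha^{-2}$ and the gradient bound give $G_x\le h^{-C}$ outside $B(x,h/4)$. We use Agmon's inequality
$$\alpha^2\int\phi^2G_x^2\le\int|\nabla\phi|^2G_x^2,$$
obtained by testing the equation with $\phi^2G_x$, for $\phi$ vanishing near $x$. Take $\phi=\chi e^{(\alpha-1)d_x}$, where the cutoff $\chi$ is $0$ on $B(x,h/4)$ and $1$ outside $B(x,h/2)$. This gives $\int_{d_x\ge h/2}e^{2\alpha d_x}G_x^2\le h^{-C}$. The gradient bound turns this into the pointwise bound in (13).

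### Step 2: phase and density

Put
$$b=\frac{A_y-A_x}{2\alpha},\qquad\varrho=\frac{2\alpha\,G_xG_y}{G_x(y)},\qquad l=\log\varrho.$$
Since $\varrho\nabla b=(G_x\nabla G_y-G_y\nabla G_x)/G_x(y)$, the divergence of $\varrho\nabla b$ is the unit mass at $x$ minus the unit mass at $y$.

Let $b_0=\frac12d(x,y)-C_2h\ell$, with $C_2$ large. We may assume $b_0\ge4h$, since otherwise the proposition follows from $\operatorname{Lip}f\le C$. By (13), $b\le-b_0$ on $B(x,h)$ and $b\ge b_0$ on $B(y,h)$. Outside these two balls,
$$\big|b-\tfrac12(d_x-d_y)\big|\le Ch\ell,\qquad\varrho\le h^{-C}e^{-\alpha(d_x+d_y-d(x,y))}.\tag{14}$$

All computations below take place in $\{|b|<b_0\}$. There $\Delta A+|\nabla A|^2=\alpha^2$ for $A=A_x$ and $A=A_y$. In particular $|\nabla b|\le C$ and $|\Delta b|+|\nabla l|\le C\alpha$.

Put $W=\Delta l+\frac12|\nabla l|^2$ and $\psi=\sqrt\varrho\,e^{i\alpha b}$. The parallelogram identity and $\operatorname{div}(\varrho\nabla b)=0$ give
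$$|\nabla b|^2=1-\frac W{2\alpha^2},\qquad(\Delta+\alpha^2)\psi=W\psi.\tag{15}$$

Let $\chi\in C_c^\infty(-b_0,b_0)$. Testing the divergence equation with a primitive of $\chi$, composed with $b$, gives
$$\int\chi(b)|\nabla b|^2\varrho=\int_{\mathbb R}\chi.\tag{16}$$

The first identity in (15) can be written
$$\varrho|\nabla b|^2=\varrho+\frac{|\nabla l|^2\varrho}{4\alpha^2}-\frac{\Delta\varrho}{2\alpha^2}.$$
Multiply by $\chi(b)^2$, integrate the last term by parts, and complete the square. With (16), this gives
$$\int\chi(b)^2\varrho\le\int_{\mathbb R}\big(\chi^2+\alpha^{-2}\dot\chi^2\big).\tag{17}$$

### Step 3: second derivatives

Let $I$ be an interval of length $\tau\ge ch$ whose concentric dilate $4I$ lies in $(-b_0,b_0)$. By (17), $\int_{b\in2I}\varrho\le C\tau$. We claim that
$$\int_{b\in I}\big(|\nabla^2A_x|^2+|\nabla^2A_y|^2+|\nabla l|^4\big)\varrho\le C\alpha^2/\tau.\tag{18}$$

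Let $\zeta$ be a cutoff function of $b$, equal to $1$ for $b\in I$ and supported where $b\in2I$, with $|\nabla\zeta|\le C/\tau$ and $|\Delta\zeta|\le C\alpha/\tau$. Put $q=|\nabla A_x|^2-\alpha^2=-\Delta A_x$. Bochner's formula gives
$$(\Delta+2\nabla A_x\cdot\nabla)q\ge2|\nabla^2A_x|^2-C\alpha^2.$$

The formal adjoint of this operator in $L^2(\varrho\,m)$ is $\Delta+2\nabla A_y\cdot\nabla$. Moreover $|(\Delta+2\nabla A_y\cdot\nabla)\zeta^4|\le C\zeta^2\alpha/\tau$ and $|q|\le C|\nabla^2A_x|$. So $H=\int\zeta^4|\nabla^2A_x|^2\varrho$ satisfies
$$2H\le C\frac\alpha\tau\sqrt{\tau H}+C\alpha^2\tau.$$
As $\tau\le D$, we get $H\le C\alpha^2/\tau$. The same holds for $A_y$.

Finally,
$$\int\zeta^4|\nabla l|^4\varrho=-\int\operatorname{div}\big(\zeta^4|\nabla l|^2\nabla l\big)\varrho\le C\int\big(\zeta^4|\nabla l|^2|\nabla^2l|+\tau^{-1}\zeta^3|\nabla l|^3\big)\varrho.$$
By Young's inequality, the left side is at most $C\alpha^2/\tau+C\tau^{-3}\le C\alpha^2/\tau$. This proves (18).

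### Step 4: testing (12)

Take $Z=\nabla A_x/\alpha$ in the vector case and $Z=1$ in the scalar case. In the vector case $|Z|^2-1=-\alpha^{-2}\Delta A_x$. In both cases $|Z|\le C$, and (18) gives
$$\int_{b\in I}|\nabla Z|^2\varrho\le C/\tau,\qquad\int_{b\in I}\big||Z|^2-1\big|\varrho\le Ch.\tag{19}$$

Let $\chi$ be smooth and supported in $I$, with $|\chi^{(k)}|\le C\tau^{-k}$ for $k\le2$. Put $\phi=\chi(b)\psi$ and $u=\phi Z$. By (15) and (18),
$$\|u\|\le C\sqrt\tau,\qquad|\nabla\phi|\le C\alpha\sqrt\varrho,\qquad\|(\Delta+\alpha^2)\phi\|\le C\alpha/\sqrt\tau.$$

For any smooth section $v$,
$$((L-\alpha^2)u,v)=-\int\big\langle((\Delta+\alpha^2)\phi)Z+\nabla_{\nabla\phi}Z,\,v\big\rangle+\int\langle\phi\nabla Z,\nabla v\rangle.$$
Its absolute value is at most $C\alpha\tau^{-1/2}(\|v\|+h\|\nabla v\|)$. By duality $\mathcal N(u)\le C\alpha/\sqrt\tau$, and therefore $h\|u\|\mathcal N(u)\le C$.

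We also have $\mathbf j(u)=\alpha\chi(b)^2|Z|^2\varrho\nabla b$. Divide (12) by $\alpha$, and use (17) and (19). The result is
$$\int\chi(b)^2\langle\nabla f,\nabla b\rangle\varrho\le(1+Ch\ell)\int_{\mathbb R}\chi^2+Ch.\tag{20}$$

### Step 5: summation

Choose an even cutoff $\xi_0$, equal to $1$ on $[0,b_0-2h]$, equal to $0$ on $[b_0-h,\infty)$, and monotone in between, with $|\xi_0^{(k)}|\le Ch^{-k}$ for $k\le2$. Multiply it by a dyadic Whitney partition of $(-b_0,b_0)$ whose squares sum to one. This writes $\xi:=\xi_0^2$ as a sum of at most $C\ell$ squares of functions $\chi$ allowed in Step 4. Summing (20) gives
$$\int\xi(b)\langle\nabla f,\nabla b\rangle\varrho\le d(x,y)+Ch\ell.$$

After integration by parts, the left side equals $\int f\,d\pi_+-\int f\,d\pi_-$, where
$$\pi_\pm=\mathbf 1_{\{\pm b>0\}}\,|\dot\xi(b)|\,|\nabla b|^2\varrho\,m.$$
These are probability measures by (16).

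On the support of $\pi_+$, (14) gives $d_x+d_y-d(x,y)\ge2d_y-Ch\ell$. So the density of $\pi_+$ is at most $h^{-C}e^{-2\alpha d_y}$, and hence $\int d_y\,d\pi_+\le Ch\ell$. Likewise $\int d_x\,d\pi_-\le Ch\ell$.

The left side is therefore $f(y)-f(x)+O(h\ell)$. This proves Proposition 8 and Theorem A. ∎

## 8. Proof of Theorem B

Let $M_\epsilon=Y\times S^q(\epsilon)$, where $q\ge2$ and $Y$ is a fixed closed connected manifold, possibly a point.

Separate variables. The eigensections with eigenvalue below $c\epsilon^{-2}$ are pulled back from $Y$, because $S^q$ has no nonzero parallel vector field. For fixed $R>1$ and suitable $c=c(R)$, any eigenbasis of $M_\epsilon$ can therefore be matched in this range by one of $M_{R\epsilon}$, and conversely.

By (3), the remaining modes satisfy $\sum e^{-t\lambda_j}|X_j(x)|^2\le Ce^{-ct/(2\epsilon^2)}$. Cauchy–Schwarz then shows that both spectral distances between $M_\epsilon$ and $M_{R\epsilon}$ are at most $Ce^{-ct/(4\epsilon^2)}$.

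On the other hand, $M_{R\epsilon}$ contains a $3\epsilon$-separated set with at least $c_0R^q\epsilon^{-\dim Y}$ points. Every $\epsilon$-separated set in $M_\epsilon$ has at most $C_0\epsilon^{-\dim Y}$ points. Here $c_0$ and $C_0$ are independent of $R$. For large fixed $R$, this forces $d_{GH}(M_\epsilon,M_{R\epsilon})\ge\epsilon$.

Choose $\epsilon$ with $Ce^{-ct/(4\epsilon^2)}=\delta$. With $Y$ a point and $q=n$, both manifolds lie in $\mathcal M_{n,k,D}$ for small $\delta$. ∎

When $n\ge3$, taking $Y$ to be a circle shows that a lower bound on the diameter would not improve the exponent in $\mathcal M$.

## 9. Proof of Theorem C

If $X$ is a point, Theorem A suffices. Otherwise the diameters are bounded below, and Sections 5–7 apply for large $i$. Embed $X$ and all $M_i,M_i'$ in one compact metric space, realizing the convergence of $M_i$, so that $\Theta$ and $\Theta'$ move points by $o(1)$.

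We pass to subsequences freely. We may assume that $m_i'\to\mu'$ weakly and, by (4), that $\kappa_j^2\to c_j\in(0,\infty)$ for every $j$. We must show that $\mu'=\mu$ and that every $c_j$ equals $1$.

*Step 1: limit densities.* The functions $e_j=|X_j|^2$ on $M_i$ are bounded in $L^\infty\cap H^1$, and $\Delta e_j\ge-C_j$, uniformly in $i$. So $e_{j,s}=P_se_j+C_js$ decreases to $e_j$ as $s\downarrow0$, and $\|e_{j,s}-e_j\|\le C_j'\sqrt s$.

For fixed rational $s\in(0,1)$, the functions $e_{j,s}$ are uniformly Lipschitz. We may assume that they converge uniformly to a function $E_{j,s}$ on $X$. Put $E_j=\inf_sE_{j,s}$. Then $e_jm_i\to E_j\mu$ weakly, and $\int E_j\,d\mu=1$. Define $E_j'$ in the same way. The diagonal entries in Lemma 6 give
$$E_j\,\mu=E_j'\,\mu'.\tag{21}$$

*Step 2: pointwise comparison.* Let $x\sim x'$ and $f=d(\cdot,\Theta'x')$. The kernel bound (9) for $\Theta'$ gives $|JQ_h(fX_j)(x')|\le C_jh$. By Lemma 2(b) and (5),
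$$d(x,\Theta'x')\,|X_j(x)|\le C_jh.$$
Thus either $|X_j(x)|\le\sqrt h$, or $x$ is within $C_j\sqrt h$ of $\Theta'x'$. In both cases Lemma 2(b) gives, for fixed $s$ and uniformly in $x'$,
$$c_je_j'(x')\le e_{j,s}(\Theta'x')+o(1).$$

Up to $o(1)$, the right side is a fixed Lipschitz extension of $E_{j,s}$ to the ambient space. The operator $P'_\sigma$ changes that function by $O(\sqrt\sigma)$. Apply $P_\sigma'$, and let $i\to\infty$, then $\sigma\to0$, then $s\to0$. We get $c_jE_j'\le E_j$ everywhere, and equality by symmetry.

With (21), this shows that
$$\mu'=c\,\mu\quad\text{on }Y_c:=\bigcup_{j:\,c_j=c}\{E_j>0\}.\tag{22}$$
Hence distinct sets $Y_c$ meet in sets that are null for both measures. Since $e_j\le e_{j,s}$, it follows that $\int e_je_k\,dm_i\to0$ whenever $c_j\ne c_k$.

*Step 3: only one value of $c$ occurs.* Fix a small $\eta>0$. Apply Lemma 3 with $\rho=2\operatorname{diam}M_i$ and $s=\rho/a(\eta)$, to both halves of each geodesic. Since $s$ is bounded below, $\dim\mathcal H_s$ is bounded. So there are $q$ and $\vartheta>0$, independent of $i$, such that
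$$\max_{j\le q}e_j\ge\vartheta\quad\text{along all of }\gamma_{xy}$$
for all pairs $(x,y)$ outside a set of measure $2\eta$.

If $c_j\ne c_k$, the function $g=e_je_k$ tends to $0$ in $L^2$ and is bounded in $H^1$. By (2), the quantity
$$\sup_{\gamma_{xy}}g^2\le g(x)^2+2\int_{\gamma_{xy}}g|\nabla g|$$
tends to zero in mean over $(x,y)$.

Let $U_c=\bigcup_{j\le q,\,c_j=c}\{e_j\ge\vartheta\}$. For large $i$, and outside a set of pairs of measure $3\eta$, these finitely many closed sets cover $\gamma_{xy}$ and are disjoint on it. By connectedness, $x$ and $y$ then lie in the same $U_c$. Thus
$$\sum_cm_i(U_c)^2\ge1-3\eta,\qquad\sum_cm_i(U_c)\le1+o(1).$$

Along a subsequence, some $c$ has $m_i(U_c)\ge1-4\eta$. Using $e_j\le e_{j,s}$ and passing to the limit gives $\mu(Y_c)\ge1-4\eta$. As $\eta$ is arbitrary, $\mu(Y_c)=1$ for a single $c$.

By symmetry, $\mu'(Y_{c'})=1$ for a single $c'$. Then (22) forces $c=c'=1$ and $\mu'=\mu$. Each set $\{E_j>0\}$ has positive $\mu$-measure, so every $c_j$ equals $1$. That is, $\lambda_j(M_i)-\lambda_j(M_i')\to0$. ∎
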